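\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Poisson limits and exact error exponents for large cells\\ in the Poisson hyperplane mosaic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the centers of large cells, marked by their size, in a stationary Poisson hyperplane mosaic in dimension $d\ge2$ whose directional distribution has a density bounded away from zero and infinity. For every size function, including the diameter and the circumradius, we show that in a window of volume of order $n$ the Kantorovich--Rubinstein distance to a Poisson process is $O(1/\log n)$. The diameter attains this rate. We also show that the distance equals $n^{-b+o(1)}$, where $b$ is determined by an isoperimetric problem for pairs of convex bodies. The exponent is positive if and only if all extremal bodies have interior points. In the isotropic case we compute it for all intrinsic volumes of degree at least two; for the volume it is $2^{1/d}-1$. This removes the shape assumption from a theorem of Otto (2023) and solves a problem left open there.
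\end{abstract}

\section{Introduction}

The Poisson hyperplane mosaic is one of the basic models of stochastic geometry. Its extreme value theory is complicated by two kinds of dependence. A single hyperplane affects cells at arbitrarily large distances, and neighboring cells are hit by many of the same hyperplanes, so that one large cell makes a second one more likely.

The shape of a single large cell is the subject of Kendall's problem. It is shown in \cite{HRS,HS1,HS2} that such a cell is close to an extremal body of an isoperimetric inequality associated with the size function. Cells with many facets or with large mean width are studied in \cite{BCR}. Chenavier and Hemsley \cite{CH} obtained the limit laws of the extreme inradii in the planar isotropic mosaic. Otto \cite{Otto} proved Poisson process approximation in all dimensions for isotropic mosaics and for size functions whose extremal bodies are all Euclidean balls. His error bound is $Cn^{-b}$ with an unspecified $b>0$, and he poses the problem of making $b$ explicit. Related results for Voronoi and Delaunay mosaics are in \cite{Otto2}.

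In this article we determine the optimal exponent $b$, and we prove the Poisson limit without any assumption on the extremal bodies. The exponent is the minimum of $1/d$, which comes from distant cells, and a geometric constant $\beta$, which comes from neighboring cells. For the volume and the other intrinsic volumes the neighbors are the dominant source of error. If some extremal body is lower-dimensional, as for the diameter, then $\beta=0$. Two large cells side by side then cost no more than one on the exponential scale, and limit shapes cannot exclude clusters. We exclude them by a different argument. A hyperplane between two almost identical long cells must pass through both of their tips. We bound the measure of such hyperplanes and the random fluctuation of the tips in terms of the same determinant, and the two bounds cancel.

The article is organized as follows. Section 2 contains the results. Section 3 collects geometric facts and tail estimates. In Section 4 we reduce the approximation problem to counting close pairs of large cells. Theorems \ref{thm:exp} and \ref{thm:Vk} are proved in Sections 5 and 6. In Section 7 we study the tips of a long cell, and in Section 8 we prove Theorem \ref{thm:all} and its corollary.

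\section{Preliminaries and Main Results}

Let $d\ge2$. We write $B^d$ for the unit ball, $B(x,r)=x+rB^d$, $\lambda_d$ for Lebesgue measure, $\omega_d$ for the surface area of $S^{d-1}$ and $\sigma$ for the uniform distribution on $S^{d-1}$. The space $\mathcal K^d$ of convex bodies (non-empty compact convex sets) carries the Hausdorff metric $d_H$. For $K\in\mathcal K^d$ let $h_K$ be the support function, let $I_K(v)=[-h_K(-v),h_K(v)]$, and let $\H_K$ be the set of hyperplanes meeting $K$. We put $H(v,s)=\{x:\langle x,v\rangle=s\}$.

Throughout, $\eta$ is a Poisson hyperplane process with intensity measure $\gamma\mu$, where $\gamma>0$ and
\[
\mu(\cdot)=\int_{S^{d-1}}\int_\R\1\{H(v,s)\in\cdot\}\,\dd s\,\varphi(\dd v).
\]
Here $\varphi$ is an even probability measure whose density with respect to $\sigma$ lies between two positive constants. The process is \emph{isotropic} if $\varphi=\sigma$. We set
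\[
\Phi(K_1,\dots,K_m)=\mu(\H_{K_1}\cup\dots\cup\H_{K_m})=\int\lambda_1\big(I_{K_1}(v)\cup\dots\cup I_{K_m}(v)\big)\,\varphi(\dd v).
\]
The center $z(P)$ of a cell $P$ is the center of its inball. (Any measurable choice of a point of $P$ that commutes with translations and dilations works as well.) Let $\gamma^{(d)}$ be the intensity of the cell centers, $Z$ the typical cell, and $N(P)$ the number of facets of $P$.

A \emph{size function} is a continuous, translation invariant map $\Sigma:\mathcal K^d\to[0,\infty)$ that is increasing under inclusion, homogeneous of some degree $k>0$, and not identically zero. Let $\tau>0$ be the largest constant such that
\[
\Phi(K)\ge\tau\,\Sigma(K)^{1/k},\qquad K\in\mathcal K^d.
\]
Bodies with $\Sigma(K)>0$ for which equality holds are called \emph{extremal}. They exist by the Blaschke selection theorem.

As in \cite{Otto}, let $G(s)=1/\P(\Sigma(Z)>s)$ and
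\[
\xi_n=\sum_{P\text{ cell of }\eta}\delta_{(n^{-1/d}z(P),\,n^{-1}G(\Sigma(P)))}.
\]
Let $\nu$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity measure $\gamma^{(d)}\lambda_d\otimes\psi$, where $\psi((y,\infty))=1/y$. The Kantorovich--Rubinstein distance of two finite point processes is
\[
\mathbf d_{\KR}(\xi,\zeta)=\sup_h|\E h(\xi)-\E h(\zeta)|,
\]
where $h$ ranges over the measurable functions that are $1$-Lipschitz for the total variation distance between counting measures. It dominates the total variation distance $\mathbf d_{\TV}$ of the laws. We fix $c>0$ and a compact set $W$ with $\lambda_d(W)>0$, and we abbreviate
\[
\Delta_n^{\KR}=\mathbf d_{\KR}\big(\xi_n\cap(W\times(c,\infty)),\ \nu\cap(W\times(c,\infty))\big).
\]
The number $\Delta_n^{\TV}$ is defined in the same way.

In the isotropic case, Otto \cite[Theorem 2]{Otto} shows that $\Delta_n^{\KR}\le Cn^{-b}$ for some $b\in(0,\delta^*)$, provided that all extremal bodies are balls. Here $\delta^*=\delta^*(d)<1/d$ is an explicit constant.

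Call two convex bodies \emph{separated} if they lie in opposite closed halfspaces of some hyperplane. Define $\beta=\beta(\Sigma)\in[0,1]$ by
\begin{equation}\label{beta}
1+\beta=\tau^{-1}\inf\{\Phi(K,L):\ K,L\text{ separated},\ \Sigma(K)\ge1,\ \Sigma(L)\ge1\}.
\end{equation}

\begin{theorem}\label{thm:exp}
For every size function $\Sigma$, as $n\to\infty$,
\[
\Delta_n^{\KR}=n^{-b+o(1)}\quad\text{and}\quad\Delta_n^{\TV}=n^{-b+o(1)},\qquad\text{where }b=\min\{\beta(\Sigma),1/d\}.
\]
Moreover, $b>0$ if and only if every extremal body has interior points.
\end{theorem}

The main examples in \cite{Otto} are the intrinsic volumes $V_k$ with $2\le k\le d$. For these, the infimum in \eqref{beta} is attained by the two halves of a lens. Let $\theta_k\in(0,\pi/2]$ be the unique solution $\theta$ of
\begin{equation}\label{theta}
\int_\theta^{\pi/2}\sin^{d-1}t\,\dd t=\frac{d-k}{d-1}\,\sin^{k-1}\theta\int_\theta^\pi\sin^{d-k}t\,\dd t,
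\end{equation}
and put
\[
m_k=\frac{2\omega_{d-1}}{\omega_d}\Big(\int_0^{\theta_k}(1-\cos\theta_k\cos t)\sin^{d-2}t\,\dd t+\sin\theta_k\int_{\theta_k}^{\pi/2}\sin^{d-1}t\,\dd t\Big).
\]

\begin{theorem}\label{thm:Vk}
Let $\eta$ be isotropic and $\Sigma=V_k$ with $2\le k\le d$. Then
\[
b=\beta=2^{1/k}m_k^{1-1/k}-1.
\]
In particular, $b=2^{1/d}-1$ for the volume.
\end{theorem}

For $d=3$ we get $b\approx0.260$ for the volume, whereas $\delta^*\approx0.158$. For the surface area in $\R^3$, equation \eqref{theta} becomes $x=\cos x$ with $x=\pi/2-\theta_2$, and $b=(2-2\sin x+x^2)^{1/2}-1\approx0.095$. For the inradius in the isotropic mosaic, $b=1/d$ (see Section 6).

When $b=0$, Theorem \ref{thm:exp} does not decide whether there is a Poisson limit. The next theorem shows that there always is one.

\begin{theorem}\label{thm:all}
For every size function there is a constant $C$ such that, for all large $n$,
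\[
\Delta_n^{\KR}\le\frac{C}{\log n}.
\]
This rate cannot be improved: if $\Sigma$ is the diameter, then $\Delta_n^{\KR}\ge 1/(C\log n)$ for some $C$ and all large $n$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Sigma$ be any size function. Let $M_n$ be the largest size of a cell centered in $n^{1/d}W$, and choose $a_n$ with $\P(\Sigma(Z)>a_n)=1/n$. Then
\[
\P\big(\gamma\tau(M_n^{1/k}-a_n^{1/k})\le x\big)\to\exp\big(-\gamma^{(d)}\lambda_d(W)e^{-x}\big),\qquad x\in\R.
\]
\end{corollary}

Some assumption on $\varphi$ is needed. If $\varphi$ is concentrated on the coordinate directions and $\Sigma$ is the width in one of them, then large cells fill whole slabs. We do not determine the factor $n^{o(1)}$ in Theorem \ref{thm:exp}.

\section{Some Integral Geometry and Tail Estimates}

By a dilation we may assume that $\gamma=1$. Replacing $\Sigma$ by $\tau\Sigma^{1/k}$ changes neither $\xi_n$ nor $\beta$. So we also assume that $\Sigma$ is homogeneous of degree one and that $\tau=1$, which gives $\Sigma\le\Phi$. We write $f\lesssim g$ if $f\le Cg$. Constants $C$ may depend on $d,\varphi,\Sigma,W,c$ and on fixed auxiliary parameters, and they may change from line to line.

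\subsection{Hyperplanes meeting two bodies}

The bounds on the density of $\varphi$ give $\Phi(K)\le\diam K\lesssim\Phi(K)$ and
\begin{equation}\label{overlap}
\mu(\H_{B(x,s)}\cap\H_{B(y,s)})\le2s\,\varphi\{v:|\langle v,x-y\rangle|\le2s\}\lesssim\frac{s^2}{\|x-y\|}.
\end{equation}
We also have $\mu(\H_K\triangle\H_L)\le2d_H(K,L)$, so $\Phi$ is continuous.

\begin{lemma}\label{lem:stab}
For every $\delta>0$ there is $\eps>0$ such that, for all $u>0$, the conditions $\Phi(K),\Phi(L)\ge u$ and $\Phi(K,L)\le(1+\eps)u$ imply $d_H(K,L)\le\delta u$. Moreover, $\beta=0$ if and only if some extremal body has empty interior.
\end{lemma}

\begin{proof}
Take $u=1$ and suppose that $\Phi(K_i),\Phi(L_i)\ge1$ and $\Phi(K_i,L_i)\to1$. The diameters are bounded, and by \eqref{overlap} so are the distances between $K_i$ and $L_i$. After translations, every subsequence has a further subsequence converging to a pair $K,L$ with $\Phi(K)=\Phi(L)=\Phi(K,L)=1$. The intervals $I_K(v)$ and $I_L(v)$ have positive length for almost all $v$, so they coincide for almost all $v$. Hence $K=L$, which proves the first claim.

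If $\beta=0$, apply this to a minimizing sequence in \eqref{beta}. The limit $K$ is extremal and separated from itself, so it lies in a hyperplane. Conversely, if an extremal body $K$ lies in a hyperplane, take $L=K$ in \eqref{beta}.
\end{proof}

\subsection{The process of cells}

Let $\Lambda$ be the intensity measure of the process of cells. A polytope is a cell if and only if its facet hyperplanes belong to $\eta$ and no hyperplane of $\eta$ meets its interior. The multivariate Mecke equation \cite[Theorem 4.4]{LP} therefore has the following three consequences.

First, let $\eta^P$ consist of the hyperplanes of $\eta$ that miss $P$, together with the facet hyperplanes of $P$. Then
\begin{equation}\label{palm}
\E\sum_{P\text{ cell}}f(P,\eta)=\int\E f(P,\eta^P)\,\Lambda(\dd P).
\end{equation}
Second, call $P$ and $Q$ \emph{linked} if a facet hyperplane of one of them meets the other, and put $\chi(P,Q)=\mu(\H_P\cap\H_Q)$. The ordered pairs of cells without a common facet hyperplane have intensity measure
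\begin{equation}\label{pairs}
\1\{P,Q\text{ not linked}\}\,e^{\chi(P,Q)}\,\Lambda(\dd P)\Lambda(\dd Q).
\end{equation}
Third, on polytopes with $m$ facets the measure $e^{\Phi(P)}\Lambda(\dd P)$ is homogeneous of degree $m$ (see \cite[Section 2]{BCR}). Hence, for translation invariant $f\ge0$ and $t>0$,
\begin{equation}\label{scale}
\E f(Z)=\E\big[f(tZ)\,t^{N(Z)-d}e^{-(t-1)\Phi(Z)}\big].
\end{equation}
We will also use the bound of Bonnet, Calka and Reitzner \cite[Theorem 1.1]{BCR},
\begin{equation}\label{facets}
\P(N(Z)=m)\le C^m m^{-2m/(d-1)},\qquad m\ge d+1.
\end{equation}

By the \emph{intensity} of a stationary family of configurations, such as pairs of cells, we mean the expected number of them for which the center of a designated cell lies in $[0,1]^d$. By stationarity, it does not matter which cell is designated.

\begin{lemma}\label{lem:tail}
Let $m\in\mathbb N$ and $\eps\in(0,1)$. There is a constant $C$ such that, for all $s\ge1$ and all unit cubes $U_1,\dots,U_m$,
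\[
\E\,\#\{(P_1,\dots,P_m)\text{ cells}:\ z(P_i)\in U_i,\ \Phi(P_1,\dots,P_m)\ge s\}\le Ce^{-(1-\eps)s}.
\]
If $m=2$ and only pairs with a common facet hyperplane are counted, the bound holds with the additional factor $(1+\dist(U_1,U_2))^{-(1-\eps)}$.
\end{lemma}

\begin{proof}
By summation it suffices to consider tuples with $\Phi(P_1,\dots,P_m)\in[s,s+1)$. Then $P_i\subset B(x_i,Rs)$, where $x_i$ is the midpoint of $U_i$ and $R$ is a constant. Fix $\delta>0$ and a finite $\delta$-net $\mathcal N$ for the convex bodies contained in $RB^d$. Choose $K_i\in x_i+s\mathcal N$ with $d_H(P_i,K_i)\le\delta s$, and let
\[
A_i=\{H(v,t):\ -h_{K_i}(-v)+\delta s<t<h_{K_i}(v)-\delta s\}.
\]
Every hyperplane in $A_i$ meets the interior of $P_i$, and $\mu(\H_{P_i}\setminus A_i)\le4\delta s$. Thus $\eta$ has no point in $A=\bigcup_iA_i$, and $\mu(A)\ge(1-4m\delta)s$. A tuple of this kind therefore exists with probability at most $|\mathcal N|^me^{-(1-4m\delta)s}$.

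A common facet hyperplane is a point of $\eta$ outside $A$ that meets both balls. By independence and \eqref{overlap}, this requirement contributes a factor $Cs^2/(1+\dist(U_1,U_2))$.

Finally, at most $(1+\eta(\H_{U_i}))^d$ cells meet $U_i$, and this variable has finite moments of all orders. Choosing $\delta$ small and applying H\"older's inequality gives both claims.
\end{proof}

Put $p(u)=\P(\Sigma(Z)>u)$.

\begin{lemma}\label{lem:p}
The function $p$ is positive and continuous on $[0,\infty)$, with $p(0)=1$ and $p(u)=e^{-u+o(u)}$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Since $\Sigma(B^d)>0$, we have $\Sigma(Z)>0$. By \eqref{scale}, one atom of $\Sigma(Z)$ would produce uncountably many, so there is none. The upper bound is Lemma \ref{lem:tail} with $m=1$, which also shows that $V_d(Z)$ has finite moments of all orders.

Let $K$ contain the origin and satisfy $\Sigma(K)=\Phi(K)=1$. With probability $e^{-u-1}$ the cell containing the origin contains $(u+1)K$. Hence, for every $\eps\in(0,1)$,
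\[
e^{-u-1}\le\gamma^{(d)}\E\big[V_d(Z)\1\{\Sigma(Z)>u\}\big]\le C_\eps\,p(u)^{1-\eps}.\qedhere
\]
\end{proof}

\section{Poisson process approximation}

For $nc>1$ let $u=u_n$ be the largest solution of $p(u)=1/(nc)$. By Lemma \ref{lem:p}, $u\sim\log n$. We call a convex body \emph{large} if $\Sigma(K)>u$. The points of $\xi_n$ in $W\times(c,\infty)$ correspond to the large cells centered in $W_n=n^{1/d}W$. Let $\Xi$ be the set of these cells and $\Lambda_n$ its intensity measure, and put
\[
S=|\Xi|,\qquad\lambda=\E S=\gamma^{(d)}\lambda_d(W)/c.
\]
Since $p$ is continuous, $\xi_n$ and $\nu$ have the same intensity measure on $W\times(c,\infty)$.

Two polytopes are \emph{close} if their centers are within distance $u^2$. Let $q(u)$ be the intensity of close ordered pairs of distinct large cells. Set
\[
R_n=\E S(S-1)-\lambda^2,\qquad\vartheta_n=u^2n^{-1/d}.
\]

We use the following result \cite[Theorem 3.1]{BSY}, which extends \cite[Theorem 2.6]{BB}. Let $\xi$ be a point process with finite intensity measure $\mathbf L$ on a locally compact second countable Hausdorff space, and let $\zeta$ be a Poisson process with the same intensity measure. If $\xi$ is measurably coupled with its reduced Palm versions $\xi^x$, then
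\begin{equation}\label{stein}
\mathbf d_{\KR}(\xi,\zeta)\le2\int\E|\xi\triangle\xi^x|\,\mathbf L(\dd x).
\end{equation}
Part (a) of the next proposition follows the classical treatment of positively related indicators in \cite{BHJ}.

\begin{proposition}\label{prop:red}
As $n\to\infty$,
\begin{enumerate}
\item[(a)] $\Delta_n^{\KR}\le2R_n+o(\vartheta_n)$,
\item[(b)] $nq(u)+\vartheta_n\lesssim R_n\lesssim nq(u)+n^{-1/d+o(1)}$,
\item[(c)] $\Delta_n^{\TV}\ge n^{-o(1)}R_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under $\Lambda_n/\lambda$ the center is uniform in $W_n$ and independent of the centered polytope. Call $P$ \emph{regular} if $\Phi(P)\le3u$ and $N(P)\le u/\sqrt{\log u}$. By Lemma \ref{lem:tail} and \eqref{facets}, the irregular polytopes have $\Lambda_n$-measure $O(1/n)$.

Call a pair \emph{good} if both members are regular and they are neither close nor linked. The close pairs have $\Lambda_n^2$-measure $O(u^{2d}/n)$. A given hyperplane meets a regular $Q$ only if $z(Q)$ lies in a slab of width $O(u)$, and this has $\Lambda_n$-measure $O(un^{-1/d})$. So the linked regular pairs have measure $O(\vartheta_n/\sqrt{\log u})$. Altogether,
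\begin{equation}\label{good}
\Lambda_n^2(\text{pairs that are not good})=o(\vartheta_n).
\end{equation}

(a) We apply \eqref{stein} to $\Xi$ on $\mathcal K^d$. Passing from cells to their centers and marks does not increase $\mathbf d_{\KR}$. By \eqref{palm}, a reduced Palm version at $P$ is the set $\Xi^P$ of large cells of $\eta^P$ that are centered in $W_n$ and different from $P$. A cell of $\eta$ that is not linked with $P$ is also a cell of $\eta^P$. Since
\[
|\Xi\triangle\Xi^P|=|\Xi^P|-|\Xi|+2|\Xi\setminus\Xi^P|,
\]
the integral in \eqref{stein} is at most $R_n+2\Lambda_n^2(\text{linked pairs})$. Now use \eqref{good}.

(b) Uniformly in $\|x\|\le u^2$ we have $\lambda_d(W_n\cap(W_n+x))\sim n\lambda_d(W)$. Hence the close pairs contribute $(1+o(1))n\lambda_d(W)q(u)$ to $\E S(S-1)$.

We bound the contribution of the other pairs from above. Those with a member satisfying $\Phi>3u$ contribute at most $n^2e^{-3u+o(u)}=n^{-1+o(1)}$, by Lemma \ref{lem:tail}. For the rest, \eqref{overlap} gives
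\begin{equation}\label{chi}
\chi(P,Q)\lesssim\frac{u^2}{\|z(P)-z(Q)\|}\le1,
\end{equation}
so that $\Phi(P,Q)\ge2u-C$. We sum the second bound of Lemma \ref{lem:tail} over all pairs of lattice unit cubes meeting $W_n$. This shows that the pairs with a common facet hyperplane contribute at most $n^{2-1/d+o(1)}e^{-2u+o(u)}=n^{-1/d+o(1)}$. By \eqref{pairs} and \eqref{chi}, the remaining pairs contribute at most
\[
\int\Big(1+\frac{Cu^2}{\|z(P)-z(Q)\|}\Big)\,\Lambda_n^2(\dd(P,Q))\le\lambda^2+C\vartheta_n.
\]

For the lower bound, \eqref{pairs} and \eqref{good} show that the good pairs contribute at least
\[
\lambda^2-o(\vartheta_n)+\int_{\text{good}}\chi\,\dd\Lambda_n^2 .
\]
Let $f(H)$ be the $\Lambda_n$-measure of the regular polytopes meeting $H$. Then $\int f\,\dd\mu\ge\lambda u/2$ for large $n$, and $f$ vanishes outside a set of $\mu$-measure $O(n^{1/d})$. By the Cauchy--Schwarz inequality, the integral of $\chi$ over all regular pairs is
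\[
\int f^2\,\dd\mu\gtrsim\vartheta_n .
\]
The regular pairs that are not good contribute only $o(\vartheta_n)$ to this integral. Indeed, $\chi\le3u$ on the close ones, while \eqref{chi} and \eqref{good} apply to the others.

(c) We first show that $\E S^m\le n^{o(1)}$ for each fixed $m$. Given $m$ lattice unit cubes meeting $W_n$, select a maximal subfamily with mutual distances greater than $u^2$, and let $l$ be its size. For a given $l$ there are $O(n^lu^{2dm})$ such $m$-tuples of cubes. Large cells centered in these cubes satisfy $\Phi(P_1,\dots,P_m)\ge lu-C$. This is clear if some $\Phi(P_i)\ge lu$, and otherwise it follows from \eqref{overlap}. Lemma \ref{lem:tail} now gives
\[
\E S^m\lesssim\sum_{l=1}^m n^lu^{2dm}e^{-lu+o(u)}=n^{o(1)}.
\]
Couple $S$ with a Poisson variable $S'$ of mean $\lambda$ so that $\P(S\ne S')\le\Delta_n^{\TV}$. Then
\[
R_n=\E[S^2-S'^2]\le(\E S^{2m})^{1/m}(\Delta_n^{\TV})^{1-1/m}.
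\]
Since $m$ is arbitrary and $R_n\ge1/n$ for large $n$ by (b), the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}

The last assertion of the theorem is contained in Lemma \ref{lem:stab}. By Proposition \ref{prop:red} and $u\sim\log n$, it remains to prove that
\begin{equation}\label{qexp}
q(u)=e^{-(1+\beta)u+o(u)}.
\end{equation}
Distinct cells are separated, so two distinct large cells satisfy $\Phi(P,Q)\ge(1+\beta)u$. Summing Lemma \ref{lem:tail} over the $O(u^{2d})$ unit cubes that can contain $z(Q)$ gives the upper bound.

For the lower bound let $\eps\in(0,1)$. Take a nearly optimal pair in \eqref{beta}, move the two bodies slightly apart, and dilate slightly. This gives disjoint $K,L$ with $\Sigma(K),\Sigma(L)>1$ and $\Phi(K,L)\le1+\beta+\eps$. The hyperplanes strictly separating $uK$ and $uL$ have measure of order $u$. So for large $u$, with probability at least $\frac12e^{-(1+\beta+\eps)u}$, no hyperplane of $\eta$ meets $uK\cup uL$ and at least one separates these sets.

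On this event two distinct large cells meet $B(o,Cu)$. By Lemma \ref{lem:tail}, the probability that a cell with $\Phi>4u$ meets this ball is $O(e^{-3u})$, which is negligible because $1+\beta+\eps<3$. Otherwise the two cells are close, and their centers lie within distance $O(u)$ of the origin. Therefore $u^dq(u)\gtrsim e^{-(1+\beta+\eps)u}$, and \eqref{qexp} follows. \qed

\section{Proof of Theorem \ref{thm:Vk}}

In this section $\varphi=\sigma$. For a unit vector $e$ let $S_+=\{v\in S^{d-1}:\langle v,e\rangle>0\}$. Let $\mathcal K_+$ be the set of convex bodies contained in $\{x:\langle x,e\rangle\ge0\}$, and put
\[
\Psi(K)=2\int_{S_+}h_K\,\dd\sigma.
\]

\begin{lemma}\label{lem:mirror}
If $\Sigma$ is invariant under the orthogonal group and normalized as in Section 3, then
\[
1+\beta=2\inf\{\Psi(K):K\in\mathcal K_+,\ \Sigma(K)\ge1\}.
\]
\end{lemma}

\begin{proof}
Let $K\in\mathcal K_+$ and let $K^*$ be its mirror image in $e^\perp$. Then $h_K\ge h_{K^*}$ on $S_+$, so
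\[
\Phi(K,K^*)\le\Phi(\operatorname{conv}(K\cup K^*))=2\Psi(K).
\]

Conversely, let $K,L$ be separated. If they are disjoint, let $x\in K$ and $y\in L$ be nearest points. Otherwise let $x=y$ be a common point. After a rotation, $x-y$ is a non-negative multiple of $e$, and both $K-x$ and $y-L$ belong to $\mathcal K_+$. For $v\in S_+$ we have $\langle y,v\rangle\le\langle x,v\rangle$. Hence the intervals
\[
[-h_L(-v),\langle y,v\rangle]\subset I_L(v)\quad\text{and}\quad[\langle x,v\rangle,h_K(v)]\subset I_K(v)
\]
do not overlap. Integration over $S_+$ gives $\Phi(K,L)\ge\Psi(K-x)+\Psi(y-L)$.
\end{proof}

For the inradius the infimum is attained by a ball touching $e^\perp$. In that case
\[
\beta=\int|\langle v,e\rangle|\,\sigma(\dd v)>\int\langle v,e\rangle^2\,\sigma(\dd v)=\frac1d,
\]
so $b=1/d$.

We turn to $V_k$. Put $v_k=V_k/V_k(B^d)$. The normalized size function is $2v_k^{1/k}$, so Lemma \ref{lem:mirror} gives
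\begin{equation}\label{betaVk}
1+\beta=\inf\{\Psi(K)/v_k(K)^{1/k}:\ K\in\mathcal K_+,\ v_k(K)>0\}.
\end{equation}
The minimizer will be a spherical cap, as it is for the related capillary inequalities in \cite{MWWX}.

The difference of the two sides of \eqref{theta} is positive at $\theta=0$, strictly decreasing on $(0,\pi/2)$, and non-positive at $\pi/2$. So $\theta_k$ is well defined. Let
\[
L=\{x\in B^d:\langle x,e\rangle\ge\cos\theta_k\}-(\cos\theta_k)e\in\mathcal K_+.
\]
Write $v=(\cos t)e+(\sin t)v'$, with $t\in[0,\pi]$ and a unit vector $v'\perp e$. Then
\[
h_L(v)=1-\cos\theta_k\cos t\quad(t\le\theta_k),\qquad h_L(v)=\sin\theta_k\sin t\quad(t\ge\theta_k).
\]
In particular, $\Psi(L)=m_k$.

Let $\bar S=S_{k-1}(L,\cdot)/\omega_d$ be the normalized area measure of order $k-1$. The boundary of $L+\eps B^d$ consists of a spherical cap of radius $1+\eps$, a flat disc, and a piece of a tube around the rim of $L$. The principal radii of the tube are $\eps$ (once) and $\eps+\sin\theta_k/\sin t$ ($d-2$ times). We compare coefficients in
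\[
S_{d-1}(L+\eps B^d,\cdot)=\sum_i\binom{d-1}{i}\eps^{d-1-i}S_i(L,\cdot).
\]
This shows that, with respect to $\sigma$, the measure $\bar S$ has density
\[
1\quad\text{for }t<\theta_k,\qquad\frac{d-k}{d-1}\Big(\frac{\sin\theta_k}{\sin t}\Big)^{k-1}\quad\text{for }\theta_k<t<\pi.
\]
In addition it has an atom at $-e$ if $k=d$.

The signed measure $\varsigma=\bar S-\sigma|_{S_+}$ is invariant under rotations about $e$. It vanishes for $t<\theta_k$, is non-positive for $\theta_k<t<\pi/2$, and is non-negative for $t\ge\pi/2$. Equation \eqref{theta} says precisely that $\int\sin t\,\dd\varsigma=0$.

For $K\in\mathcal K_+$ the function $s\mapsto h_K(v'+se)$ is non-decreasing. So $h_K(v)-(\sin t)h_K(v')$ is non-negative for $t\le\pi/2$ and non-positive for $t\ge\pi/2$. Hence
\[
\int h_K\,\dd\bar S-\tfrac12\Psi(K)=\int h_K\,\dd\varsigma\le\int(\sin t)\,h_K(v')\,\dd\varsigma=0,
\]
with equality for $K=L$. On the other hand, $\int h_K\,\dd\bar S$ is the mixed volume $V(K,L[k-1],B^d[d-k])$ divided by $V_d(B^d)$. The Aleksandrov--Fenchel inequality \cite[Sections 7.3 and 7.4]{Schneider} gives
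\[
\int h_K\,\dd\bar S\ge v_k(K)^{1/k}v_k(L)^{1-1/k},
\]
again with equality for $K=L$. It follows that $v_k(L)=m_k/2$ and that $L$ attains the infimum in \eqref{betaVk}. Thus $1+\beta=2^{1/k}m_k^{1-1/k}$.

Finally, a half of the unit ball has $\Psi=1$ and $v_k^{1/k}\ge v_d^{1/d}=2^{-1/d}$. So $\beta\le2^{1/d}-1<1/d$, and therefore $b=\beta$. For $k=d$ we have $\theta_d=\pi/2$ and $m_d=1$. \qed

\section{The tips of a long cell}

Fix a unit vector $e$ and put $r=1/(5\sqrt d)$. Choose $C_0$ so that $\diam K\le C_0\Phi(K)/2$ for all $K$. We call a convex body $K$ \emph{long} if
\[
u\le\diam K\le C_0u\quad\text{and}\quad h_{K-K}(e)\ge4r\diam K.
\]
A hyperplane is \emph{transversal} if it has a normal vector in $B(e,r)$.

We examine the support function near $\pm e$ by means of the weight
\[
\rho(v)=(r^2-\|v-e\|^2)_++(r^2-\|v+e\|^2)_+,\qquad v\in\R^d.
\]
It is $1$-Lipschitz and bounded by one. Moreover, $\rho^{d+1}$ is of class $C^2$, with first derivatives $O(\rho^d)$ and second derivatives $O(\rho^{d-1})$. Put $a=\int_{B(e,r)}\rho^{d+1}\dd v$ and define
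\begin{gather*}
\varrho(K,L)=\int\rho^{d-1}|h_K-h_L|\,\dd v,\\
x_\pm(K)=\frac1a\int_{B(\pm e,r)}\rho^{d+1}\nabla h_K\,\dd v,\qquad A(K)=\int h_K\,\nabla^2(\rho^{d+1})\,\dd v.
\end{gather*}
The points $x_\pm(K)\in K$ are weighted versions of the Steiner point (cf.\ \cite{Schneider}) and mark the two tips. The matrix $A(K)$ is an average of the distributional Hessian of $h_K$. So it is positive semidefinite and translation invariant, and $\|A(K)\|\lesssim\diam K$. Integration by parts gives
\begin{equation}\label{lip}
\|x_\pm(K)-x_\pm(L)\|+\|A(K)-A(L)\|\lesssim\varrho(K,L).
\end{equation}

Now let $K$ be long and put $D=x_+(K)-x_-(K)$. This vector is an average of points $y=\nabla h_{K-K}(v)$ with $v\in B(e,r)$. For $v'\in B(e,r)$, each such point satisfies
\[
\langle y,v'\rangle\ge h_{K-K}(v)-2r\diam K\ge h_{K-K}(e)-3r\diam K\ge r\diam K.
\]
Consequently,
\begin{equation}\label{D}
\|D\|\ge ru\quad\text{and}\quad|\langle D,v\rangle|\ge r\|D\|\ \text{ whenever }\rho(v)>0.
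\end{equation}

Let $a_1,\dots,a_{d-1}\ge0$ be the eigenvalues of the quadratic form $A(K)$ restricted to $D^\perp$, with orthonormal eigenvectors $e_1,\dots,e_{d-1}$. Define $T(K)$ as the unique $t>0$ with
\begin{equation}\label{T}
t^2\prod_{i=1}^{d-1}\frac{t}{t+a_i}=1.
\end{equation}
For fixed $u$, the function $T$ is bounded on long bodies. For $t>0$ let
\[
F(K,t)=\{H(w,s):\ \|w\|=1,\ |\langle x_\pm(K),w\rangle-s|\le t,\ \|A(K)w\|\le t\}.
\]
These hyperplanes pass near both tips, and they do so in a direction in which the tips are thin.

\begin{lemma}\label{lem:flat}
Let $K$ be long.
\begin{enumerate}
\item[(a)] If a hyperplane $H$ separates $K$ from a convex body $L$, then $H\in F(K,C\varrho(K,L))$.
\item[(b)] For $\ell\ge1$ we have $\mu\big(F(K,\ell T(K))\big)\lesssim\ell^{d+1}/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $H=H(w,s)$ with $\|w\|=1$, where $\langle\cdot,w\rangle\le s$ on $K$ and $\langle\cdot,w\rangle\ge s$ on $L$. Since $\nabla h_K\in K$ and $\nabla h_L\in L$, the function $f=s-\partial_wh_K$ satisfies $0\le f\le\partial_w(h_L-h_K)$ almost everywhere. Thus
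\[
\int\rho^df\,\dd v\le-\int\partial_w(\rho^d)\,(h_L-h_K)\,\dd v\lesssim\varrho(K,L).
\]
The claim follows from the identities
\[
s-\langle x_\pm(K),w\rangle=\frac1a\int_{B(\pm e,r)}\rho^{d+1}f\,\dd v,\qquad A(K)w=\int f\,\nabla(\rho^{d+1})\,\dd v.
\]

(b) Let $t=\ell T(K)$ and $H(w,s)\in F(K,t)$. Write $w=w_0D/\|D\|+\sum_iw_ie_i$. Then $|\langle D,w\rangle|\le2t$, so $|w_0|\lesssim t/u$ by \eqref{D}. Next,
\[
a_i|w_i|\le\|A(K)w\|+\|A(K)\|\,|w_0|\lesssim t.
\]
Together with $|w_i|\le1$ this gives $|w_i|\lesssim t/(t+a_i)$. These bounds confine the whole segment $[o,w]$ to a box. So the $\varphi$-measure of the admissible unit vectors $w$ is at most a constant times the volume of that box. Given $w$, the number $s$ lies in an interval of length $2t$. Therefore, by \eqref{T},
\[
\mu(F(K,t))\lesssim\frac{t^2}{u}\prod_{i=1}^{d-1}\frac{t}{t+a_i}\le\frac{\ell^{d+1}}{u}.\qedhere
\]
\end{proof}

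The next lemma shows that $T(K)$ also bounds the gap between $K$ and the Poisson hyperplanes near its tips. The argument is in the spirit of the cap covering method for random polytopes \cite{BL}. Let $\widehat K$ be the intersection of the halfspaces that contain $K$ and are bounded by transversal hyperplanes of $\eta$ missing $K$.

\begin{lemma}\label{lem:hull}
For every $m\in\mathbb N$ there is a constant $C_m$ such that $\E\,\varrho(K,\widehat K)^m\le C_mT(K)^m$ for all $u$ and all long $K$.
\end{lemma}

\begin{proof}
Let $t=T(K)$. For $\iota\in\{-1,1\}^{d-1}$ put
\[
w_\iota=\frac1{2\sqrt d}\sum_{i=1}^{d-1}\iota_i\sqrt{\frac t{t+a_i}}\;e_i.
\]
Then $\|w_\iota\|\le1/2$ and $\langle A(K)w_\iota,w_\iota\rangle\le t$.

Fix $v$ with $\rho=\rho(v)>0$. Let $Q_\iota\subset v+D^\perp$ be the box with opposite corners $v$ and $v+\rho w_\iota$ and with edges parallel to the $e_i$. It is contained in $B(e,r)\cup B(-e,r)$. By \eqref{T}, its $(d-1)$-dimensional volume is a constant multiple of $\rho^{d-1}/t$. By \eqref{D}, its radial projection to $S^{d-1}$ has $\varphi$-measure $\gtrsim\rho^{d-1}/t$.

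The hyperplanes $H(y,h_K(y)+s)$ with $y\in Q_\iota$ and $s>0$ are transversal and miss $K$. Let $s_\iota(v)$ be the smallest $s$ for which one of them belongs to $\eta$, and let $y_\iota$ be the corresponding vector $y$. Then $s_\iota(v)$ is exponentially distributed with mean $\lesssim t/\rho^{d-1}$, and
\[
h_{\widehat K}(y_\iota)\le h_K(y_\iota)+s_\iota(v).
\]

There is one point $y_\iota$ in each orthant around $v$, so $v$ is a convex combination of these points. Let $g$ be $h_K$ minus a supporting affine function at $v$. Then $g$ is convex and non-negative, so $g(y_\iota)\le\sum_{\iota'}g(v+\rho w_{\iota'})$. Using the convexity of $h_{\widehat K}$ and $w_{-\iota}=-w_\iota$, we obtain
\begin{equation}\label{gap}
0\le h_{\widehat K}(v)-h_K(v)\le\sum_\iota s_\iota(v)+\frac12\sum_\iota\big(h_K(v+\rho w_\iota)+h_K(v-\rho w_\iota)-2h_K(v)\big).
\end{equation}
We multiply by $\rho(v)^{d-1}$ and integrate over $v$. By Minkowski's inequality, the first sum contributes a random variable with $L^m$-norm $\lesssim t$.

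For the second sum, let $h$ be smooth and convex and let $\|w\|\le1/2$. Then
\[
h(v+\rho w)+h(v-\rho w)-2h(v)\le\rho\int_{-\rho}^\rho\partial_w^2h(v+sw)\,\dd s.
\]
The point $v'=v+sw$ satisfies $|s|\le\rho(v)\le2\rho(v')$. So Fubini's theorem gives
\[
\int\rho^{d-1}\big(h(v+\rho w)+h(v-\rho w)-2h(v)\big)\,\dd v\le2^{d+2}\int\rho^{d+1}\partial_w^2h\,\dd v=2^{d+2}\int h\,\partial_w^2(\rho^{d+1})\,\dd v.
\]
By mollification, the inequality between the outer terms also holds for $h=h_K$. The right-hand side is then $2^{d+2}\langle A(K)w,w\rangle$. Hence the second sum in \eqref{gap} contributes $O(t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

\begin{proposition}\label{prop:q}
For every size function and all large $u$ we have $q(u)\lesssim p(u)/u$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to twins.} Apply Lemma \ref{lem:stab} with $\delta=r/4$, and take the resulting $\eps$ to be at most one. By Lemmas \ref{lem:tail} and \ref{lem:p}, the close pairs with $\Phi(P,Q)>(1+\eps)u$ have intensity $o(p(u)/u)$.

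For the other pairs, $d_H(P,Q)\le ru/4$ and both diameters lie in $[u,C_0u]$. Some coordinate vector $e$ satisfies $h_{P-P}(e)\ge5r\diam P$, and then both cells are long with respect to $e$. For $v\in B(e,r)$, the interval $I_P(v)$ has length at least $4ru$, and its endpoints are within $ru/2$ of those of $I_Q(v)$. So no transversal hyperplane separates $P$ and $Q$.

We may therefore fix $e$. Call two distinct cells \emph{twins} if both are large and long and no transversal hyperplane of $\eta$ separates them. It suffices to bound the intensity of ordered pairs of twins.

\emph{Step 2: hyperplanes through both tips.} For a long cell $P$ let
\[
Y(P)=\varrho(P,\widehat P)/T(P),
\]
and let $X_\ell(P)$ be the number of non-transversal hyperplanes of $\eta$ in $F(P,\ell T(P))$. This count may include facet hyperplanes of $P$. Write $\mathcal I[f]$ for the expected sum of $f(P,\eta)$ over the large long cells centered in $[0,1]^d$.

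For fixed $P$ in \eqref{palm}, $Y$ depends only on the transversal hyperplanes of $\eta$, and $X_\ell$ depends only on the others. So they are independent. By Lemma \ref{lem:hull}, all moments of $Y$ are bounded uniformly in $P$. We claim that
\begin{equation}\label{moments}
\mathcal I\Big[\binom{X_\ell}{j}\Big]\lesssim p(u)\Big(\frac{\ell^{d+1}}{u}\Big)^j,\qquad 1\le j\le d,\quad\ell\ge1.
\end{equation}

Choose a constant $C_*$ such that $\P(Y\le C_*)\ge1/2$ for all $P$. By independence, the left-hand side of \eqref{moments} is at most twice the intensity of the following pairs $(P,J)$. The cell $P$ is large and long with $Y(P)\le C_*$, and $J$ is a set of $j$ non-transversal hyperplanes of $\eta$ in $F(P,\ell T(P))$.

For such a pair let $P'$ be the cell of $\eta\setminus J$ that contains $P$. It is large because $\Sigma$ is increasing. No transversal hyperplane has been removed, so $P\subset P'\subset\widehat P$. Hence $\varrho(P,P')\le C_*T(P)$. At most $2^j$ cells $P$ lead to the same pair $(P',J)$.

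Now fix $P'$ and consider all long bodies $K$ with $\varrho(K,P')\le C_*T(K)$. Choose one of them, $K_0$, such that $T(K)\le2T(K_0)$ for all of them. Then $\varrho(K,K_0)\le3C_*T(K_0)$, and \eqref{lip} gives
\[
F(K,\ell T(K))\subset F(K_0,C\ell T(K_0)).
\]
By Lemma \ref{lem:flat}(b), all hyperplanes of $J$ therefore lie in a set that depends only on $P'$ and has $\mu$-measure $\lesssim\ell^{d+1}/u$. We count the pairs $(P',J)$ by the center of $P'$ and apply the Mecke equation to $J$. Large cells have intensity $\gamma^{(d)}p(u)$, so this yields \eqref{moments}.

\emph{Step 3: counting twins.} The twin relation is symmetric. At the cost of a factor two we count only the twins $(P,Q)$ with $\int\rho^{d-1}(h_Q-h_P)\,\dd v\ge0$. Since $Q\subset\widehat P$, these satisfy
\[
\varrho(P,Q)\le2\int\rho^{d-1}(h_Q-h_P)_+\,\dd v\le2\varrho(P,\widehat P)=2Y(P)T(P).
\]
Let $\ell$ be the positive integer with $\ell-1\le C'Y(P)<\ell$, where $C'$ is twice the constant in Lemma \ref{lem:flat}(a). By that lemma, every hyperplane of $\eta$ separating $P$ from $Q$ is among the $X_\ell(P)$ hyperplanes counted in Step 2.

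A hyperplane of $\eta$ separating two such cells $Q$ also separates one of them from $P$. So $P$ and these cells lie in pairwise different regions of the arrangement formed by the $X_\ell(P)$ hyperplanes. The number of cells $Q$ is thus at most $\sum_{j=1}^d\binom{X_\ell(P)}{j}$. By independence, the moment bounds for $Y$ and \eqref{moments}, the intensity of twins is at most
\[
2\sum_{\ell\ge1}\sum_{j=1}^d\mathcal I\Big[\1\{C'Y\ge\ell-1\}\binom{X_\ell}{j}\Big]\lesssim\sum_{\ell\ge1}\ell^{-m}\,\frac{\ell^{d(d+1)}p(u)}{u}
\]
for any fixed $m$. Taking $m=d(d+1)+2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{The upper bound.} Since $np(u)=1/c$, Propositions \ref{prop:red} and \ref{prop:q} give
\[
\Delta_n^{\KR}\lesssim\frac1u+n^{-1/d+o(1)}\lesssim\frac1{\log n}.
\]

\emph{The lower bound for the diameter.} Now a body is large if and only if its diameter exceeds a number $l$ proportional to $u$.

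We use the classical invariance of the cells under erosion (cf.\ \cite{Matheron}). A polytope $P$ is the inner parallel body at distance one of some cell if and only if two conditions hold. Its facet hyperplanes, moved outwards by one, belong to $\eta$, and no hyperplane of $\eta$ meets the interior of $P+B^d$. Moving oriented hyperplanes in this way preserves $\mu$, and $\Phi(P+B^d)=\Phi(P)+2$. By the Mecke equation, these inner parallel bodies have intensity measure $e^{-2}\Lambda$. So with probability at least $e^{-2}p(u)$, the typical cell contains a set $[x,y]+B^d$ with $l<\|x-y\|\le l+1$.

The hyperplanes meeting both $B(x,1/2)$ and $B(y,1/2)$ have measure $\gtrsim1/u$. If $w$ is a unit normal of such a hyperplane, then the segments $[x,y]\pm w$ lie on opposite sides of it. So it cuts the cell into two large pieces.

Call two cells \emph{adjacent} if exactly one hyperplane of $\eta$ separates them. By the Mecke equation, adjacent pairs of large cells have intensity $\gtrsim p(u)/u$. By Lemma \ref{lem:tail}, the adjacent pairs with $\Phi(P,Q)>6u$ have intensity $O(e^{-5u})$. So we may keep only pairs whose centers are within distance $O(u)$.

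Tile $\R^d$ by cubes $U$ of side length $u^2$. Boundary effects remove a vanishing proportion of these pairs. Hence the expected number of adjacent pairs in $\Xi$ with both centers in the same cube is $\gtrsim np(u)/u=1/(cu)$.

For a finite counting measure $\omega$ on $W\times(c,\infty)$ define
\[
h(\omega)=\sum_U\big(\omega(n^{-1/d}U\times(c,\infty))-1\big)_+.
\]
Adding a point increases $h$ by zero or one, so $h$ is $1$-Lipschitz. For the Poisson process, $\E h(\nu)=O(u^{2d}/n)$.

It remains to compare $h(\xi_n)$ with the number of adjacent pairs. Encode any $M$ cells by their sign vectors with respect to the finitely many hyperplanes of $\eta$ that separate two of them. Since $d+1$ hyperplanes create fewer than $2^{d+1}$ regions, this set of vectors has Vapnik--Chervonenkis dimension at most $d$. A set of $M$ vertices of a discrete cube with dimension at most $d$ in this sense spans at most $dM$ edges \cite[Lemma 2.4]{HLW}. So $M$ cells form at most $2d(M-1)_+$ adjacent pairs. It follows that $\E h(\xi_n)\gtrsim1/u$, and hence $\Delta_n^{\KR}\gtrsim1/\log n$.
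\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We keep the normalization of Section 3. By \eqref{scale} with $t=1+x/u$,
\[
\frac{p(u+x)}{p(u)}=\E\big[(1+x/u)^{N(Z)-d}e^{-x\Phi(Z)/u}\ \big|\ \Sigma(Z)>u\big].
\]
Under this conditioning, $\Phi(Z)/u\to1$ and $N(Z)/u\to0$ in probability, by Lemmas \ref{lem:tail} and \ref{lem:p} and by \eqref{facets}. Fatou's lemma gives $\liminf_{u\to\infty}p(u+x)/p(u)\ge e^{-x}$ for every real $x$. Applying this to $u+x$ and $-x$ shows that $p(u+x)/p(u)\to e^{-x}$.

Hence $y_n=n^{-1}G(a_n+x)\to e^x$. Up to a null set, the event $\{M_n\le a_n+x\}$ is the event that $\xi_n$ has no point in $W\times(y_n,\infty)$. The assertion now follows from Theorem \ref{thm:all} with any $c<e^x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988), 274--291.

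\bibitem{BB} A. D. Barbour and T. C. Brown. Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43 (1992), 9--31.

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BSY} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022), 1489--1534.

\bibitem{BCR} G. Bonnet, P. Calka and M. Reitzner. Cells with many facets in a Poisson hyperplane tessellation. \emph{Adv. Math.} 324 (2018), 203--240.

\bibitem{CH} N. Chenavier and R. Hemsley. Extremes for the inradius in the Poisson line tessellation. \emph{Adv. in Appl. Probab.} 48 (2016), 544--573.

\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} 115 (1994), 248--292.

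\bibitem{HRS} D. Hug, M. Reitzner and R. Schneider. The limit shape of the zero cell in a stationary Poisson hyperplane tessellation. \emph{Ann. Probab.} 32 (2004), 1140--1167.

\bibitem{HS1} D. Hug and R. Schneider. Asymptotic shapes of large cells in random tessellations. \emph{Geom. Funct. Anal.} 17 (2007), 156--191.

\bibitem{HS2} D. Hug and R. Schneider. Typical cells in Poisson hyperplane tessellations. \emph{Discrete Comput. Geom.} 38 (2007), 305--319.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Matheron} G. Matheron. \emph{Random Sets and Integral Geometry}. Wiley, 1975.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia. Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II. arXiv:2408.13655.

\bibitem{Otto} M. Otto. Extremal behavior of large cells in the Poisson hyperplane mosaic. \emph{Electron. J. Probab.} 28 (2023), article 162. Numbering as in arXiv:2106.14823.

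\bibitem{Otto2} M. Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. \emph{Bernoulli} 31 (2025), 30--54.

\bibitem{Schneider} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
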